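\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{De}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\DeclareMathOperator{\rank}{rank}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\vZ}{\overrightarrow{\mathcal Z}}

\begin{document}

\title{\bf Wilson bases with integer redundancy.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study orthonormal bases formed by finite linear combinations of the elements of a Gabor system $\cG(g,\alpha,\beta)$. For every integer $K\ge2$ we construct a tight Gabor frame of redundancy $K$, with a Schwartz window, which splits into groups of $K$ elements so that one linear combination from each group gives an orthonormal basis of $L^2(\R)$. The case $K=3$ answers a question of Gr\"ochenig. We also prove that no window yields a Wilson basis if the redundancy is irrational or lies strictly between $1$ and $2$, and that the canonical tight Gaussian window yields one only for redundancy $2$.
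\end{abstract}

\section{Introduction}\label{S:I}

Let $T_xf(t)=f(t-x)$ and $M_\xi f(t)=e^{2\pi i\xi t}f(t)$. The Gabor system
\[
\cG(g,\alpha,\beta)=\{M_{\beta k}T_{\alpha j}g:\ j,k\in\Z\}
\]
can be an orthonormal basis of $L^2(\R)$ only if its redundancy $K=(\alpha\beta)^{-1}$ equals one. In that case the Balian--Low theorem rules out windows that are well localized in both time and frequency. This leads to a basic question: for which $K$ can one turn a well-localized tight Gabor frame of redundancy $K$ into an orthonormal basis by taking short linear combinations of its elements?

For $K=2$ this was done by Daubechies, Jaffard and Journ\'e \cite{DJJ}, following a suggestion of Wilson. Their construction is closely related to the local trigonometric bases \cite{CM,Au}. It was extended to all lattices of redundancy two in \cite{KS} and to redundancies $2^k$ in several variables in \cite{BJLO}. For even $K$ one can reduce to the case $K=2$ by discarding part of the frame.

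Gr\"ochenig \cite[Section 8.5]{Gr} asked whether a Wilson basis can be obtained from a tight frame of redundancy three. The question is repeated, together with its version for arbitrary redundancy, in the survey \cite{Ok} and in \cite{BO}. The closest results known to us concern frames rather than bases. Wojdy{\l}{\l}o \cite{Wo} obtained Parseval frames from three-term combinations at redundancy three. Bhimani and Okoudjou \cite{BO} constructed two-term Parseval frames for higher redundancy, and proved that for integer $K\ge3$ their systems cannot be renormalized to well-localized orthonormal bases.

In this article we show that the answer is positive for every integer $K\ge2$. For example, there is a Schwartz function $g$ such that $\cG(g,1,1/3)$ is a tight frame and
\begin{equation}\label{three}
\frac1{\sqrt3}\,T_j\Big(M_mg+(-1)^m\big(iM_{\frac13-m}g-M_{\frac23-m}g\big)\Big),\qquad j,m\in\Z,
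\end{equation}
is an orthonormal basis. Each element of the frame occurs in exactly one of these functions.

The method has some resemblance to the work of Lyubarskii and Nes \cite{LN} on Gabor frames with odd windows. At rational density they pass to the finite matrix of Zak transforms \cite{ZZ}. They observe that a reflection pairs its entries with opposite signs, and they bound its rank by counting dimensions. We use a reflection to make two rows of a matrix orthogonal, and we use a dimension count to exclude small redundancies.

Section \ref{S:II} fixes the notation and the definition of a Wilson system. Section \ref{S:III} contains the constructions. In Section \ref{S:IV} we study the rank of the Gramian and prove that, for any window in $L^2(\R)$,
\[
K>1\ \text{ and a Wilson basis exists}\quad\Longrightarrow\quad K\in\mathbb Q\ \text{ and }\ K\ge2 .
\]
In Section \ref{S:V} we show that the tight window obtained from the Gaussian gives a Wilson basis only for $K=2$. Thus for other redundancies the window has to be adapted, and no recipe can work for all tight frames. Non-integer rational $K>2$ remain undecided. This case is discussed in Section \ref{S:VI}.

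\section{Preliminaries}\label{S:II}

General background can be found in \cite{Gr}. We write $\hat f(\xi)=\int f(t)e^{-2\pi i\xi t}dt$ and $\tilde f(t)=\overline{f(-t)}$, so that the Fourier transform of $\tilde f$ is $\overline{\hat f}$. Recall that $T_xM_\xi=e^{-2\pi ix\xi}M_\xi T_x$.

\medskip
\noindent{\bf Theorem A} (see \cite{DJJ} and \cite[Section 8.5]{Gr}). {\em Let $\|g\|=1$, $g=\tilde g$, and let $\cG(g,1/2,1)$ be a tight frame. Then the functions}
\[
T_jg,\qquad 2^{-1/2}\,T_{j/2}\big(M_mg+(-1)^{j+m}M_{-m}g\big),\qquad j\in\Z,\ m\ge1,
\]
{\em form an orthonormal basis of $L^2(\R)$.}
\medskip

For the negative results we need a definition. We retain two features of this basis: translation invariance, and a periodic pattern with two peaks at opposite frequencies. The number of terms, the coefficients and the periods are arbitrary.

\begin{De}\label{D:W}
A Wilson system over $\cG(g,\alpha,\beta)$ is a family consisting of the functions
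\[
T_{jA}f_s,\qquad \psi_{r,j,m}=T_{jA}\big(M_{mB}u_r+M_{-mB}w_r\big),
\]
where $j\in\Z$, $m\ge1$, $1\le s\le s_0$ and $1\le r\le R$. Here $A\in\alpha\N$, $B\in\beta\N$, and $f_s,u_r,w_r$ are finite linear combinations of elements of $\cG(g,\alpha,\beta)$. A Wilson basis is a Wilson system that is an orthonormal basis of $L^2(\R)$.
\end{De}

The basis of Theorem A and all the bases of Section \ref{S:III} have this form with $A=1$, $B=2$.

Suppose that $n=AB$ is an integer. We use the Zak transform in the form
\[
\cZ f(x,y)=\sqrt B\sum_{k\in\Z}\hat f\big(B(y+k)\big)e^{2\pi ikx},
\]
together with its vector-valued version
\[
\vZ f(x,y)=\frac1{\sqrt n}\Big(\cZ f\big(x,\tfrac{y+l}n\big)\Big)_{l=0}^{n-1},\qquad (x,y)\in[0,1)^2 .
\]
The map $\vZ$ is unitary from $L^2(\R)$ onto $L^2([0,1)^2,\C^n)$. It turns $M_B$ and $T_A$ into multiplication by $e^{2\pi ix}$ and $e^{-2\pi iy}$, respectively. The variable $x$ is always taken modulo $1$.

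For $\lambda=(x,\xi)$ and $\mu=(x',\xi')$ put $\rho(\lambda)=e^{-\pi ix\xi}M_\xi T_x$ and $\lambda\wedge\mu=\xi x'-x\xi'$. Then $\rho(\lambda)\rho(\mu)=e^{\pi i\lambda\wedge\mu}\rho(\lambda+\mu)$. Let $L=A\Z\times B\Z$ and $L^\circ=B^{-1}\Z\times A^{-1}\Z$, and let $S_h$ be the frame operator of $\cG(h,A,B)$.

\medskip
\noindent{\bf Theorem B} (Janssen; see \cite{Ja} and \cite[Chapter 7]{Gr}). {\em If $h$ is a Schwartz function, then}
\[
S_h=\frac1{AB}\sum_{\zeta\in L^\circ}\langle h,\rho(\zeta)h\rangle\,\rho(\zeta).
\]
{\em The series converges absolutely, and the coefficients of an absolutely convergent series of this kind are determined by its sum.}

\section{Wilson bases generated by smooth functions}\label{S:III}

In this section the Zak transform is taken with $A=B=1$. Fix an integer $K\ge2$ and a real even function $\varphi\in C^\infty(\R)$ such that
\begin{equation}\label{bell}
\operatorname{supp}\varphi\subset\big[-\tfrac1K,\tfrac1K\big],\qquad
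\varphi(\xi)^2+\varphi\big(\xi-\tfrac1K\big)^2=K\quad\text{for }0\le\xi\le\tfrac1K .
\end{equation}
One can take $\varphi(\xi)=\sqrt K\cos\big(\frac\pi2\nu(K|\xi|)\big)$, where $\nu$ is smooth, $\nu(s)=0$ for $s\le0$, and $\nu(s)+\nu(1-s)=1$.

\begin{Th}\label{T:main}
Let $\hat g=\varphi$ and let $r$ be an integer with $1\le r\le K-1$. Then $\cG(g,1,1/K)$ is a tight frame with bound $K$, and the functions
\[
\psi_{j,m}=\frac1{\sqrt K}\,T_j\Big(\sum_{l=0}^{r-1}i^lM_{\frac lK+m}\,g+(-1)^{Km}\sum_{l=r}^{K-1}i^lM_{\frac lK-m}\,g\Big),\qquad j,m\in\Z,
\]
form an orthonormal basis of $L^2(\R)$.
\end{Th}

Every frequency in $K^{-1}\Z$ occurs here for exactly one pair $(l,m)$. So the frame is split into groups of $K$ elements, and each group gives one basis function. Formula \eqref{three} is the case $K=3$, $r=1$.

The proof uses the following criterion, which is a variant of the Zak transform argument in \cite{DJJ}.

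\begin{Lemma}\label{L:matrix}
Let $u,w\in L^2(\R)$ and $\varepsilon\in\Z$. Put $U=\cZ u$, $W=\cZ w$ and $x^*=\varepsilon/2-x$. The system
\[
T_j\big(M_mu+(-1)^{\varepsilon m}M_{-m}w\big),\qquad j,m\in\Z,
\]
is an orthonormal basis if and only if, almost everywhere,
\begin{gather}
|U(x,y)|^2+|W(x,y)|^2=1,\label{norm}\\
U(x,y)\overline{W(x^*,y)}+W(x,y)\overline{U(x^*,y)}=0.\label{cross}
\end{gather}
\end{Lemma}

\begin{proof}
The Zak transform of the function with index $(j,m)$ is the image of $F=e^{2\pi i(mx-jy)}$ under the map
\[
F\longmapsto U(x,y)F(x,y)+W(x,y)F(x^*,y).
\]
The system is an orthonormal basis exactly when this map is unitary on $L^2([0,1)^2)$. On the pair $(F(x,y),F(x^*,y))$ the map acts by the matrix
\[
\begin{pmatrix}U(x,y)&W(x,y)\\ W(x^*,y)&U(x^*,y)\end{pmatrix}.
\]
It is therefore unitary if and only if this matrix has orthonormal rows almost everywhere.
\end{proof}

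\begin{proof}[Proof of Theorem \ref{T:main}]
The support of $\varphi$ has length at most one. Hence
\[
\sum_{j,k}|\langle f,T_jM_{k/K}g\rangle|^2=\sum_k\int|\hat f(\xi)|^2\varphi\big(\xi-\tfrac kK\big)^2d\xi=K\|f\|^2,
\]
which proves tightness. Now apply Lemma \ref{L:matrix} with $\varepsilon=K$ and
\[
u=\frac1{\sqrt K}\sum_{l=0}^{r-1}i^lM_{l/K}g,\qquad w=\frac1{\sqrt K}\sum_{l=r}^{K-1}i^lM_{l/K}g .
\]
Let $l/K<y<(l+1)/K$, where $0\le l\le K-1$, and put
\[
X=K^{-1/2}\varphi\big(y-\tfrac lK\big),\qquad Y=K^{-1/2}\varphi\big(y-\tfrac{l+1}K\big).
\]
These numbers are real, and $X^2+Y^2=1$. By \eqref{bell} only two terms survive in the series for $U$ and $W$, and
\[
(U,W)=
\begin{cases}
\big(i^l(X+iY),\,0\big), & 0\le l<r-1,\\
\big(i^{r-1}X,\ i^rY\big), & l=r-1,\\
\big(0,\ i^l(X+iY)\big), & r\le l<K-1,\\
\big(e^{-2\pi ix}Y,\ i^{K-1}X\big), & l=K-1 .
\end{cases}
\]
Condition \eqref{norm} holds in each case. Condition \eqref{cross} is trivial in the first and third cases. In the second case its left-hand side is $-iXY+iXY=0$. In the last case we have $e^{2\pi ix^*}=(-1)^Ke^{-2\pi ix}$, so the left-hand side is
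\[
i^{K-1}e^{-2\pi ix}XY\big((-1)^{K-1}+(-1)^K\big)=0 .\qedhere
\]
\end{proof}

\begin{Cor}
Let $\Lambda\subset\R^2$ be any lattice of covolume $1/K$, where $K\ge2$ is an integer. There are a Schwartz function $g$ generating a tight Gabor frame over $\Lambda$, a partition of $\Lambda$ into $K$-element sets $\Lambda_s$, and numbers $c_\lambda$ of modulus $K^{-1/2}$, such that the functions $\sum_{\lambda\in\Lambda_s}c_\lambda\rho(\lambda)g$ form an orthonormal basis.
\end{Cor}

\begin{proof}
The lattice $\Lambda$ is the image of $\Z\times K^{-1}\Z$ under a matrix in $SL_2(\R)$. Apply the corresponding metaplectic operator to the basis of Theorem \ref{T:main}. This operator is unitary and preserves the Schwartz class.
\end{proof}

If a few elements of the frame may be shared between basis functions, one can also obtain compactly supported bases of local trigonometric type. Here the cancellation in \eqref{cross} follows from parity alone.

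\begin{Th}\label{T:compact}
Let $K\ge3$ and $g=\varphi$. Put
\[
h=\sqrt{\tfrac2K}\sum_{0\le l\le K/2}c_l\,i^l\,T_{l/K}g,
\]
where $c_l=1/\sqrt2$ if $l=0$ or $l=K/2$, and $c_l=1$ otherwise. Then $\cG(g,1/K,1)$ is a tight frame, and the integer translates of
\[
h(t),\qquad \sqrt2\,h(t)\cos2\pi mt,\qquad \sqrt2\,\tilde h(t)\sin2\pi mt,\qquad m\ge1,
\]
form a Wilson basis over it.
\end{Th}

\begin{proof}
Tightness follows from Theorem \ref{T:main} by the Fourier transform. Since $g=\tilde g$, both $h$ and $\tilde h$ are finite combinations of the functions $g_l=T_{l/K}g$. Put $u=(h+\tilde h)/2$ and $w=(h-\tilde h)/2$. Then $\hat u$ is real and $\hat w$ is purely imaginary, so
\[
U(-x,y)=\overline{U(x,y)},\qquad W(-x,y)=-\overline{W(x,y)} .
\]
This gives \eqref{cross} with $\varepsilon=0$.

Only neighbouring functions $g_l$ overlap, and the ratio of their coefficients in $h$ is purely imaginary. Therefore
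\[
|h|^2=\frac2K\sum c_l^2g_l^2,\qquad |\tilde h|^2=\frac2K\sum c_l^2g_{-l}^2 .
\]
Each of $h$ and $\tilde h$ is supported in an interval of length $(\lfloor K/2\rfloor+2)/K\le1$. By the Poisson formula, $|\cZ h(x,y)|^2=\sum_k|h(x+k)|^2$, and the same holds for $\tilde h$. In the two sums above every residue modulo $K$ receives total weight one. Hence
\[
|U|^2+|W|^2=\tfrac12\big(|\cZ h|^2+|\cZ\tilde h|^2\big)=\frac1K\sum_{l\in\Z}g_l(x)^2=1 .
\]
By Lemma \ref{L:matrix}, the integer translates of $h\cos2\pi mt+i\tilde h\sin2\pi mt$, $m\in\Z$, form an orthonormal basis. It remains to replace the functions with indices $m$ and $-m$ by their normalized sum and difference.
\end{proof}

\section{Rank of the Gramian}\label{S:IV}

The next result makes no assumption of regularity, symmetry or tightness.

\begin{Th}\label{T:rank}
Let $g\in L^2(\R)$ and $K=(\alpha\beta)^{-1}>1$. If there is a Wilson basis over $\cG(g,\alpha,\beta)$, then $K$ is rational and $K\ge2$.
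\end{Th}

We first separate the two peaks. In the notation of Definition \ref{D:W} put
\[
\Phi_{r,j,m}=(\Phi^+_{r,j,m},\Phi^-_{r,j,m})=\big(T_{jA}M_{mB}u_r,\ T_{jA}M_{-mB}w_r\big),\qquad j,m\in\Z .
\]

\begin{Lemma}\label{L:peaks}
For a Wilson basis, the vectors $\Phi_{r,j,m}$ form an orthonormal basis of $L^2(\R)\oplus L^2(\R)$, and $R=2AB$.
\end{Lemma}

\begin{proof}
Let $k\to\infty$ through integers for which $kAB\to0$ modulo $1$. Then $\eta_j=e^{-2\pi ijkAB}\to1$ for each $j$. For $m>-k$ we have
\[
\psi_{r,j,m+k}=\eta_jM_{kB}\Phi^+_{r,j,m}+\bar\eta_jM_{-kB}\Phi^-_{r,j,m}.
\]
By the Riemann--Lebesgue lemma, the inner products of these functions converge to those of the $\Phi_{r,j,m}$. So the latter are orthonormal. In particular $\{\Phi^+_{r,j,m}\}$ and $\{\Phi^-_{r,j,m}\}$ are Bessel sequences.

Let $F=(F^+,F^-)$ have support in a compact interval $I$, and put $F_k=M_{kB}F^++M_{-kB}F^-$. Then $\|F_k\|\to\|F\|$. For $m>-k$,
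\[
\langle F_k,\psi_{r,j,m+k}\rangle=\bar\eta_j\langle F^+,\Phi^+_{r,j,m}\rangle+\eta_j\langle F^-,\Phi^-_{r,j,m}\rangle+e_{r,j,m},
\]
where
\[
|e_{r,j,m}|\le|\langle F^+,\Phi^-_{r,j,m+2k}\rangle|+|\langle F^-,\Phi^+_{r,j,m+2k}\rangle| .
\]
Since $m+2k>k$, the Bessel property shows that $e\to0$ in $\ell^2$. By dominated convergence the other two terms tend to $\langle F,\Phi_{r,j,m}\rangle$ in $\ell^2$.

We also have $\sum_{s,j}|\langle F_k,T_{jA}f_s\rangle|^2\to0$. Indeed, each term tends to zero and is at most $2\|F\|^2\int_I|T_{jA}f_s|^2$, which is summable. Parseval's identity for $F_k$ now gives $\|F\|^2=\sum|\langle F,\Phi_{r,j,m}\rangle|^2$. This proves completeness.

It follows that $\{\Phi^+_{r,j,m}\}$ is a Parseval frame for $L^2(\R)$. Apply the frame identity to $M_\xi T_xf$ with $\|f\|=1$, and integrate over $(x,\xi)\in[0,A)\times[0,B)$. Moyal's formula gives $\sum_r\|u_r\|^2=AB$. In the same way $\sum_r\|w_r\|^2=AB$. Since $\|u_r\|^2+\|w_r\|^2=1$, we obtain $R=2AB$.
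\end{proof}

The lemma shows that $\alpha\beta=p/q$ is rational. By adding generators we can describe the same Wilson system with $B$ replaced by a multiple of $qB$, and then with $A$ replaced by a multiple of $qA$. After this change $T_A$ and $M_B$ commute with $T_\alpha$ and $M_\beta$. The numbers
\[
n=AB,\qquad N=\frac{AB}{\alpha\beta}=Kn
\]
are integers, and Lemma \ref{L:peaks} gives $R=2n$.

Let $\Lambda=\alpha\Z\times\beta\Z$. Let $\cA$ be the algebra spanned by the operators $\rho(\lambda)$, $\lambda\in\Lambda$, and let $\cC$ be the central subalgebra spanned by $\rho(\lambda)$, $\lambda\in L$. By means of $\vZ$ we identify $\cC$ with the ring of trigonometric polynomials in $(x,y)$. Denote its field of fractions by $\F$. Choose representatives $\lambda_1,\dots,\lambda_N$ of $\Lambda/L$. The operators $\pi_i=\rho(\lambda_i)$ form a basis of $\cA$ over $\cC$.

The algebra $\cA$ has no zero divisors, because the lexicographically leading terms multiply. Hence the $N$-dimensional $\F$-algebra $\cD=\cA\otimes_\cC\F$ is a division algebra. This observation is standard, and is familiar from Linnell's work \cite{Li} on the independence of time-frequency shifts.

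Let $\cQ(x,y)$ be the $N\times n$ matrix with rows $\vZ(\pi_ig)(x,y)$, and consider the Gramian
\[
\Gamma=\cQ\cQ^*,\qquad \rank\Gamma\le n .
\]
Its entries lie in the space $\cM$ of measurable functions on the torus, modulo null sets. A nonzero trigonometric polynomial vanishes only on a null set, so $\cM$ is a vector space over $\F$. Linear functionals on $\cM$ will be applied to matrices entry by entry.

\begin{Lemma}\label{L:division}
If $\theta:\cM\to\F$ is $\F$-linear, then the matrix $\theta\Gamma$ is either zero or invertible. The same holds for $\Gamma'(x,y)=\Gamma(-x,y)$ in place of $\Gamma$.
\end{Lemma}

\begin{proof}
Write $[f,h]=\langle\vZ f,\vZ h\rangle_{\C^n}$. The Fourier coefficients of this integrable function are the numbers $\langle f,T_{jA}M_{mB}h\rangle$. Since $\cC$ is central, $[f,ah]=[a^*f,h]$ for all $a\in\cA$. The map $\ell(a)=[ag,g]$ is $\cC$-linear, so it extends to an $\F$-linear map $\ell:\cD\to\cM$. Moreover $\Gamma_{ik}=\ell(\pi_k^*\pi_i)$.

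If $\theta\Gamma$ is singular, there is a nonzero $d\in\cD$ with $\theta\ell(\pi_k^*d)=0$ for all $k$. The $\pi_k^*$ span $\cD$ over $\F$, and $\cD d=\cD$. Hence $\theta\ell=0$, and so $\theta\Gamma=0$.

For the last statement, let a prime denote the substitution $x\mapsto-x$. The functional $\theta_1(h)=(\theta(h'))'$ is $\F$-linear, and $\theta\Gamma'=(\theta_1\Gamma)'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rank}]
Write $u_r=\sum_iC_{ri}\pi_ig$ and $w_r=\sum_iD_{ri}\pi_ig$, where $C$ and $D$ are $2n\times N$ matrices of trigonometric polynomials. The orthonormality in Lemma \ref{L:peaks} means that $[u_r,u_s]+[w_r,w_s]'=\delta_{rs}$ almost everywhere. In matrix form,
\begin{equation}\label{gram}
C\,\Gamma\,C^*+D'\,\Gamma'\,D'^*=I_{2n}.
\end{equation}

Some entry of $\Gamma$ does not belong to $\F$. Otherwise we could apply Lemma \ref{L:division} with a functional that is the identity on $\F$, and $\Gamma$ would be zero or invertible. But $g\ne0$ and $\rank\Gamma\le n<N$.

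We can therefore choose an $\F$-linear functional $\theta$ with $\theta(1)=0$ and $\theta\Gamma\neq0$. The matrix $\theta\Gamma$ is invertible. Applying $\theta$ to \eqref{gram} gives
\begin{equation}\label{isotropic}
C\,(\theta\Gamma)\,C^*+D'\,(\theta\Gamma')\,D'^*=0 .
\end{equation}
We use the following case of Sylvester's inequality: if $H$ is an invertible $k\times k$ matrix and $EHE^*=0$, then $2\rank E\le k$. For a matrix of trigonometric polynomials, the rank over $\F$ equals the pointwise rank almost everywhere.

Suppose first that $\theta\Gamma'$ is invertible. Take $E=(C\ \ D')$ and $H=\theta\Gamma\oplus\theta\Gamma'$. By \eqref{gram} the rank of $E$ is $2n$, so \eqref{isotropic} gives $4n\le2N$.

Otherwise $\theta\Gamma'=0$, and \eqref{isotropic} gives $2\rank C\le N$. From \eqref{gram} we get $2n\le\rank C+\rank\Gamma'\le\rank C+n$. So again $2n\le N$.

In both cases $K=N/n\ge2$.
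\end{proof}

\section{Example}\label{S:V}

Let $\gamma(t)=2^{1/4}e^{-\pi t^2}$ and $\alpha\beta<1$. The system $\cG(\gamma,\alpha,\beta)$ is a frame \cite{Ly,SW}. If $S$ is its frame operator, then $g=S^{-1/2}\gamma$ generates a Parseval frame over the same lattice. For $K=2$ this is the main example of \cite{DJJ}.

\begin{Th}\label{T:gauss}
A Wilson basis over $\cG(S^{-1/2}\gamma,\alpha,\beta)$ exists if and only if $\alpha\beta=1/2$.
\end{Th}

\begin{proof}
The operator $S$ commutes with $f\mapsto\tilde f$, so $g=\tilde g$. For $\alpha\beta=1/2$, existence follows from Theorem A after a dilation and a normalization.

Conversely, suppose that a Wilson basis exists. By Theorem \ref{T:rank}, $K$ is rational and $K\ge2$. We keep the notation of Section \ref{S:IV} and put $a_r=\sum_iC_{ri}\pi_i$, so that $u_r=a_rg$. We prove that $K\le2$ in three steps.

\medskip
\noindent{\bf a.} By Lemma \ref{L:peaks}, $\sum_rS_{a_rg}=I$. Since $S$ commutes with $\cA$, this is equivalent to
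\[
\sum_rS_{a_r\gamma}=S=\sum_iS_{\pi_i\gamma}.
\]
Put $Y_{ik}=\sum_rC_{ri}\overline{C_{rk}}-\delta_{ik}\in\cC$. For $\zeta\in L^\circ$ the operator $\rho(\zeta)$ commutes with $\cC$. Theorem B therefore gives
\begin{equation}\label{relation}
\sum_{i,k}\langle Y_{ik}\pi_i\gamma,\ \rho(\zeta)\pi_k\gamma\rangle=0,\qquad\zeta\in L^\circ .
\end{equation}

\medskip
\noindent{\bf b.} From $\langle\rho(\lambda)\gamma,\gamma\rangle=e^{-\pi|\lambda|^2/2}$ we obtain
\[
\langle\rho(\lambda)\gamma,\rho(\zeta)\rho(\mu)\gamma\rangle=c_{\lambda\mu}\,e^{-\pi|\zeta|^2/2}\chi_{\lambda\mu}(\zeta),
\]
where $c_{\lambda\mu}\ne0$ does not depend on $\zeta$ and
\[
\chi_{\lambda\mu}(\zeta)=\exp\big(\pi(\lambda-\mu)\cdot\zeta-\pi i\,\zeta\wedge(\lambda+\mu)\big).
\]
Each $\chi_{\lambda\mu}$ is a homomorphism from $L^\circ$ to $\C\setminus\{0\}$.

Suppose that $\chi_{\lambda\mu}=\chi_{\lambda'\mu'}$ on $L^\circ$. Comparing moduli gives $\lambda-\mu=\lambda'-\mu'$. Comparing arguments then gives $\zeta\wedge(\mu-\mu')\in\Z$ for all $\zeta\in L^\circ$, that is, $\mu-\mu'\in L$. So the homomorphisms with $\lambda\in\Lambda$ and $\mu\in\{\lambda_1,\dots,\lambda_N\}$ are distinct, and hence linearly independent.

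\medskip
\noindent{\bf c.} Expand each $Y_{ik}$ in the operators $\rho(\lambda)$, $\lambda\in L$. Then \eqref{relation} becomes a finite linear relation among the homomorphisms of step {\bf b}. Up to nonzero factors, the coefficients of this relation are the coefficients of the $Y_{ik}$, each occurring once. Thus all $Y_{ik}$ vanish, which means that $C^*C=I_N$. Since $C$ has $2n$ rows, $N\le2n$ and $K\le2$.
\end{proof}

\section{Conjecture}\label{S:VI}

Theorems \ref{T:main} and \ref{T:rank} decide the existence of a Wilson basis for every $K>1$ except the non-integer rational numbers greater than $2$. Both constructions of Section \ref{S:III} use a sublattice of covolume one, and such a sublattice exists only for integer $K$. This suggests the following statement, which we have not proved.

\medskip
\noindent{\bf Conjecture.} {\em If $g$ is a Schwartz function and there is a Wilson basis over $\cG(g,\alpha,\beta)$, then $(\alpha\beta)^{-1}$ is an integer.}
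\medskip

We also do not know whether, for odd $K\ge3$, the window can decay exponentially in both time and frequency, as it does in \cite{DJJ}. This would require coefficients different from those in \eqref{three}.

Indeed, suppose that $\cG(g,1,1/3)$ is tight with bound $3$ and that \eqref{three} is an orthonormal basis. Put $Z_l(x,y)=\cZ g(x,y-l/3)$, with $A=B=1$. Tightness gives $|Z_0|^2+|Z_1|^2+|Z_2|^2=3$, while \eqref{norm} gives $|Z_0|^2+|Z_1+iZ_2|^2=3$. So $Z_1\overline{Z_2}$ is real. Shifting $y$ shows that $Z_2\overline{Z_3}$ and $Z_3\overline{Z_4}$ are real as well. Since $Z_4=e^{2\pi ix}Z_1$, the product of these three real functions equals $e^{-2\pi ix}|Z_1Z_2Z_3|^2$. Hence $Z_1Z_2Z_3=0$ almost everywhere. If $g$ and $\hat g$ both decayed exponentially, $\cZ g$ would be real analytic, and this would force $g=0$.

\end{document}
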